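\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbf F}
\newcommand{\tF}{\tilde{\mathbf F}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\ba}{\mathbf a}

\title{\textbf{Finite Dependence in Dynamic Discrete Choice Models with Continuous State Variables}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper develops a theory of finite dependence for continuous states and shows that inference from short panels cannot do without it. On a general state space, a short panel identifies time-invariant payoffs if and only if finite dependence holds up to an arbitrarily small error. When $D+1$ actions shift an $n$-dimensional Gaussian autoregression, we give a necessary and sufficient arithmetic condition for this property and construct the decision weights. For almost all coefficients, stationary or not, exact finite dependence holds after $\lfloor n/D\rfloor+1$ periods and no earlier. The weights yield a root-$N$ Conditional Choice Probability estimator that neither discretizes the state nor solves a Bellman equation. An action that only partly renews the state gives 2-period finite dependence in every dimension. In contrast, with two actions and an increasing cubic law of motion, three periods identify the payoffs, but no panel of fixed length permits root-$N$ estimation.
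\end{abstract}

\section{Introduction}

Choices in a dynamic discrete choice (DDC) model depend on the whole future, while most panels end long before the decision problem does. The full-solution method of \citet{rust} and the general conditional choice probability (CCP) method of \citet{hm} close this gap with a model of what happens after the sample. Finite dependence removes the gap. If two current actions can be followed by weighted sequences of actions that lead to the same distribution of states, the continuation value cancels from their comparison \citep{am11,am19}.

The known examples with continuous states are special. They rely on a terminal action, a renewal action, or actions whose order eventually ceases to matter \citep{hm,altug,am11}. They exclude the common specification in which an action shifts a persistent state such as productivity, health or depreciating capital. \citet{hk} study this specification after discretizing it. They give a matrix condition for 2-period finite dependence, verify it numerically, and argue that it is typical of discretized models. Finite grids, however, supply linear dependence of their own. As \citet{ll} observe, the Cayley--Hamilton theorem eliminates continuation values from any time-invariant finite model, using a number of periods bounded by the number of states. Two questions remain. Does the underlying continuous model have finite dependence? If it does not, can some other method take its place?

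In this paper we answer the second question in general and the first for the standard laws of motion. We begin by proving that finite dependence is necessary. Say that it holds \emph{approximately} if the two distributions of states can be made arbitrarily close at a fixed horizon. This property is equivalent to nonparametric identification of time-invariant payoffs (Theorem \ref{th:id}). Moreover, the semiparametric information about a payoff parameter equals that of the best exact Euler equation (Theorem \ref{th:info}).

Our main result concerns actions that shift a Gaussian vector autoregression. Approximate finite dependence holds exactly when the current shift lies in the closed \emph{group} generated by later shifts (Theorem \ref{th:main}). For almost all coefficients it holds exactly, with explicit weights, and the shortest horizon is $\lfloor n/D\rfloor+1$ (Theorem \ref{th:generic}). Although the condition is arithmetic, the resulting CCP estimator is root-$N$ normal when the coefficients are estimated (Theorem \ref{th:est}). We also treat actions that change persistence (Theorem \ref{th:renew}) and nonlinear laws of motion (Theorem \ref{th:nl}). Table \ref{tab} collects the horizons.

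\begin{table}[ht]
\centering\small
\caption{Shortest horizon of finite dependence ($n$ state variables, $D+1$ actions)}\label{tab}
\begin{tabular}{lcc}
\toprule
Conditional mean of the next state & Approximate & Exact\\
\midrule
$A_tx+b_t(d)$, almost all coefficients & $\lfloor n/D\rfloor+1$ & $\lfloor n/D\rfloor+1$\\
$\gamma x+ad$, two actions, rational $0<|\gamma|<1$ & none & none\\
$A(d)x+b(d)$ with a partial renewal action & at most 2 & at most 2\\
$g(x)+b(d)$, almost every nonlinear polynomial map & at most 2 & not determined\\
$g(x)+b(d)$, cubic with $g'>0$, two actions & at most 2 & none\\
The same with three or more actions, almost all $b$ & 1 & 1\\
\bottomrule
\end{tabular}
\end{table}

The closest work on identification uses finite state spaces. \citet{am20} use finite dependence as a sufficient condition in short panels. \citet{ccs} give rank conditions when the terminal payoff is known. \citet{ll} leave it unrestricted and study the discount factor; their admissible order is the finite version of the condition in our Lemma \ref{lem:basic}(a), and their efficiency result is a finite-state relative of Theorem \ref{th:info}. \citet{crs} take a different route to nonstationary models, based on a linear system with a testable rank condition. Our construction of the weights combines the linearization in \citet{hk} with an idea of \citet{meisters}, who wrote the derivative of the Dirac measure on the line as a sum of two differences of compactly supported distributions, with incommensurable steps.

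Section \ref{sec:model} sets out the model and the necessity results. Section \ref{sec:weights} constructs the weights, and Section \ref{sec:est} presents the estimator. Section \ref{sec:entry} returns to the entry/exit design of \citet{hk}. Section \ref{sec:nl} considers nonlinear transitions. Proofs are in the Appendix.

\section{Dynamic discrete choice model}\label{sec:model}

\subsection{Baseline model}

At each date an agent in state $x_t$ takes an action $d_t\in\mathcal D=\{0,\dots,D\}$, where $D\ge1$, and receives $u_t(x_t,d_t)+\epsilon_t(d_t)$. The discount factor $\beta\in(0,1)$ is known. We maintain three assumptions.

\begin{assumption}[State variables]
The state space is a standard Borel space with a $\sigma$-finite measure. Transitions have densities $f_t(x'|x,d)$, and $x_t$ has a positive density $\pi_t$ in the population.
\end{assumption}

\begin{assumption}[Shocks]
The vectors $\epsilon_t$ are i.i.d.\ and independent of the current state, with a known positive density and finite mean. Given $(x_t,d_t)$, the next state is independent of $\epsilon_t$ and of the past.
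\end{assumption}

\begin{assumption}[Short panel]
We observe $N$ independent paths over the dates $0,\dots,\rho$. Payoffs are bounded, and the continuation value $V_{\rho+1}$ is an unknown bounded function.
\end{assumption}

The operator $\F_{d,t}$ acts on functions by $\F_{d,t}U(x)=\int U(x')f_t(x'|x,d)\,dx'$ and on signed densities by $\mu\F_{d,t}=\int\mu(x)f_t(\cdot|x,d)\,dx$. Let $\tF_{d,t}=\F_{d,t}-\F_{0,t}$. We drop $t$ when transitions are time invariant. The value functions are $v_t(\cdot,d)=u_t(\cdot,d)+\beta\F_{d,t}V_{t+1}$ and $V_t=\E\max_d\{v_t(\cdot,d)+\epsilon_t(d)\}$.

By Proposition 1 of \citet{hm}, the CCPs $p_t(\cdot|x)$ and the differences $v_t(x,d)-v_t(x,0)$ determine each other. By Lemma 1 of \citet{am11}, there are known functions $\psi_d$ such that
\begin{equation}\label{eq:hm}
u_t(\cdot,d)+\psi_d(p_t)=V_t-\beta\F_{d,t}V_{t+1}.
\end{equation}
With mean-zero Type I extreme value shocks, which we call the logit case, $\psi_d(p_t)=-\log p_t(d|\cdot)$.

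\subsection{Finite dependence property}

Fix $x_0$. Decision weights following the initial action $d$ are real functions $w_s^d(x,j)$ with $\sum_jw_s^d(x,j)=1$. They may be negative and may depend on $x_0$. They generate the signed densities
\[
\kappa_1^d=f_0(\cdot|x_0,d),\qquad
\kappa_{s+1}^d=\sum_{j\in\mathcal D}\big(w_s^d(\cdot,j)\kappa_s^d\big)\F_{j,s},
\]
where each product $w_s^d(\cdot,j)\kappa_s^d$ is required to be integrable.

\begin{definition}[$\rho$-period finite dependence]
The model has (exact) $\rho$-period finite dependence if, for every $x_0$, some weights give $\kappa_{\rho+1}^d=\kappa_{\rho+1}^0$ for all $d$.
\end{definition}

On a finite state space this is the definition of \citet{hk}. As in their paper, a change of variables makes the problem linear. Fix $d\ge1$ and set $\mu_s=\kappa_s^d-\kappa_s^0$ and $q_{s,j}=w_s^d(\cdot,j)\kappa_s^d-w_s^0(\cdot,j)\kappa_s^0$. Then
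\begin{equation}\label{eq:rec}
\mu_{s+1}=\mu_s\F_{0,s}+\sum_{j=1}^Dq_{s,j}\tF_{j,s}.
\end{equation}
Start this recursion at $\mu_1=f_0(\cdot|x_0,d)-f_0(\cdot|x_0,0)$, and let the \emph{imbalance} $\cE_\rho(x_0,d)$ be the infimum of $\|\mu_{\rho+1}\|_1$ over all $q_{s,j}\in L^1$.

\begin{definition}[Approximate finite dependence]
The model has approximate $\rho$-period finite dependence if $\cE_\rho(x_0,d)=0$ for all $d\ge1$ and almost all $x_0$.
\end{definition}

Exact finite dependence implies the approximate kind. For time-invariant transitions, define the closed subspaces
\[
\cN_\rho=\{U\in L^\infty:\ \tF_j\F_0^kU=0\text{ for all }j\ge1\text{ and }0\le k<\rho\}.
\]

\begin{lemma}\label{lem:basic}
(a) With time-invariant transitions,
\[
\cE_\rho(x_0,d)=\sup\{\tF_d\F_0^\rho U(x_0):U\in\cN_\rho,\ \|U\|_\infty\le1\},
\]
and approximate $\rho$-period finite dependence holds if and only if $\cN_\rho=\cN_{\rho+1}$.

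(b) Suppose $x_{t+1}\in\R^n$ is a function of $(t,x_t,d_t)$ plus an independent nonsingular Gaussian vector. Then any integrable $q_{s,j}$, $j\ge1$, chosen separately for each $d\ge1$, arise from decision weights.
\end{lemma}

\subsection{Necessity of finite dependence}

\begin{theorem}[Identification]\label{th:id}
Suppose payoffs and transitions are time invariant over the sample and $u(\cdot,0)$ is known. At any true structure and for any $\beta$, the dates $0,\dots,\rho$ identify $u$ among bounded functions if and only if approximate $\rho$-period finite dependence holds.
\end{theorem}

Root-$N$ estimation requires exact cancellation. Call integrable functions $q=(q_{t,j})$, $0\le t\le\rho$, $j\ge1$, a \emph{balanced weighting} if recursion \eqref{eq:rec}, started at $\mu_0=0$, ends at $\mu_{\rho+1}=0$. Put $q_{t,0}=\mu_t-\sum_{j\ge1}q_{t,j}$. By \eqref{eq:hm}, each balanced weighting gives an Euler equation
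\[
\sum_{t=0}^\rho\sum_{j\in\mathcal D}\beta^t\int[u_t(\cdot,j)+\psi_j(p_t)]\,q_{t,j}=0.
\]
This is finite dependence averaged over the initial state. In the logit case its sampling variance is $\sigma^2(q)=\sum_t\E[\alpha_t^q(x_t,d_t)^2]$, where
\[
\alpha_t^q(x,j)=\frac{\beta^t}{\pi_t(x)}\Big(\frac{q_{t,j}(x)}{p_t(j|x)}-\mu_t(x)\Big).
\]

Consider payoffs $u_t+\theta h_t$, with $u_t$ and $h_t$ known and bounded, $\theta$ a scalar with true value zero, and transitions known. For bounded $W$, let $\mathcal I(W)$ be the Fisher information at $\theta=0$ when the continuation value is $V_{\rho+1}+\theta W$. The semiparametric information is $\mathcal I^*=\inf_W\mathcal I(W)$.

\begin{theorem}[Information]\label{th:info}
In the logit case,
\[
\mathcal I^*=\sup_q\frac{\big(\sum_{t,j}\beta^t\int h_t(\cdot,j)\,q_{t,j}\big)^2}{\sigma^2(q)},
\]
where $q$ ranges over balanced weightings with $0<\sigma^2(q)<\infty$ and an empty supremum is zero. If $\mathcal I^*=0$, no estimator is root-$N$ consistent uniformly near the truth. Precisely, for each $C>0$ there is a bounded $W$ such that, for large $N$, every estimator errs by more than $C/\sqrt N$ with probability at least $1/3$ at one of the points $\theta=0$ and $\theta=3C/\sqrt N$ of that submodel.
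\end{theorem}

\section{Solving the decision weights}\label{sec:weights}

\subsection{$\rho$-period finite dependence}

\begin{assumption}[Autoregressive states]\label{as:var}
The state lies in $\R^n$ and follows
\[
x_{t+1}=A_tx_t+b_t(d_t)+\eta_{t+1},\qquad b_t(0)=0.
\]
The matrices $A_t$ are invertible. The $\eta_t$ are independent Gaussian vectors with arbitrary means and nonsingular covariances $\Sigma_t$.
\end{assumption}

To see the idea, take $x_{t+1}=\gamma x_t+ad_t+\eta_{t+1}$ with two actions. Given payoffs, choices at the last date reveal the continuation value up to a function of period $a$. Choices one date earlier reveal it up to a function of period $\gamma a$. If $\gamma$ is irrational, only constants have both periods.

In general, taking action $j$ at date $s$ moves all later states as if $x_1$ had been shifted by
\[
c_{s,j}=(A_s\cdots A_1)^{-1}b_s(j),\qquad 1\le s\le\rho,\quad1\le j\le D.
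\]
Let $\Gamma_\rho$ be the group of integer combinations of these vectors. Write $\phi$ for the density of $\eta_1$ and $\tau_c$ for translation by $c$, so that $\tau_c\phi=\phi(\cdot-c)$. We look for functions $\omega^d_{s,j}$ of the first innovation that solve
\begin{equation}\label{eq:transport}
(\tau_{b_0(d)}-I)\phi+\sum_{s,j}(\tau_{c_{s,j}}-I)(\omega^d_{s,j}\phi)=0.
\end{equation}

List the $c_{s,j}$ as $c_1,\dots,c_{\rho D}$ so that the first $r$ form a basis of their span. For $y$ in this span, with coordinates $[y]\in\R^r$, and for $k\in\Z^r$, set
\[
z_y(k)=e^{-2\pi ik\cdot[y]}-1,\qquad \Delta(k)=\Big(\sum_{i>r}|z_{c_i}(k)|^2\Big)^{1/2}.
\]
The shifts are \emph{Diophantine} if, for some such listing and some $C,l>0$, every $k$ has either $\Delta(k)=0$ or $\Delta(k)\ge C|k|^{-l}$. By Liouville's inequality this holds whenever the entries of $A_t$ and $b_t(j)$ are rational or algebraic.

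Let $\ba^{s,j}$ be the sequence that takes action $j$ at date $s$ and action $0$ otherwise, and let $\mathbf 0$ always take action $0$. Write $\E^{\ba}$ for the expectation when actions are set to $\ba=(a_0,\dots,a_\rho)$, and put $Y=\sum_{t=0}^\rho\beta^t[u_t(x_t,a_t)+\psi_{a_t}(p_t(\cdot|x_t))]$.

\begin{theorem}[Characterization]\label{th:main}
Let Assumption \ref{as:var} hold.

(a) Approximate $\rho$-period finite dependence holds if and only if $b_0(d)$ lies in the closure $\overline\Gamma_\rho$ for every $d$.

(b) If, in addition, the shifts are Diophantine, exact $\rho$-period finite dependence holds. Equation \eqref{eq:transport} then has a solution with $|\omega^d_{s,j}(\eta)|\le Ce^{C|\eta|}$, and for every $x_0$ and $d\ge1$,
\begin{equation}\label{eq:euler}
(\E^{\ba^{0,d}}-\E^{\mathbf 0})[Y\,|\,x_0]+\sum_{s=1}^\rho\sum_{j=1}^D(\E^{\ba^{s,j}}-\E^{\mathbf 0})[\omega^d_{s,j}(\eta_1)Y\,|\,x_0]=0.
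\end{equation}
\end{theorem}

The weights in \eqref{eq:euler} have moments of all orders. They do not depend on the initial state, the payoffs or the discount factor. Part (b) leaves exact finite dependence open for non-Diophantine shifts, but those are exceptional.

\begin{theorem}[Shortest horizon]\label{th:generic}
Let Assumption \ref{as:var} hold, with $(A_t,b_t)$ either unrestricted over time or constant. For Lebesgue almost all coefficients, exact $\rho$-period finite dependence holds when $\rho D>n$, and approximate $\rho$-period finite dependence fails when $\rho D\le n$. In the first case, with the listing $c_{(s-1)D+j}=c_{s,j}$ and some $C>0$,
\begin{equation}\label{eq:dio}
c_1,\dots,c_n\text{ is a basis},\qquad |z_{c_{n+1}}(k)|\ge C|k|^{-n-1}\ \text{ for all }k\ne0.
\end{equation}
Hence, in the setting of Theorem \ref{th:id} and for almost all coefficients, $\lfloor n/D\rfloor+2$ observed dates are necessary and sufficient to identify the payoffs.
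\end{theorem}

For stable binary models we can say precisely which coefficients never yield identification.

\begin{proposition}\label{pr:binary}
Let Assumption \ref{as:var} hold with $D=1$, $A_t=A$ and $b_t(1)=b$. Suppose $A$ has spectral radius below one and $b,Ab,\dots,A^{n-1}b$ span $\R^n$. If the characteristic polynomial of $A$ has a nonconstant factor with rational coefficients, approximate finite dependence fails at every horizon. Otherwise it holds, and its shortest horizon lies between $n+1$ and $2n$.
\end{proposition}

\subsection{2-period finite dependence}

A renewal action erases the state. It turns out to be enough that one action damps the state relative to another, however slightly. This is an open condition with no arithmetic exceptions.

\begin{theorem}[Partial renewal]\label{th:renew}
Let $x_{t+1}=A(d_t)x_t+b(d_t)+\eta_{t+1}$ in $\R^n$, with i.i.d.\ innovations $\mathrm N(0,\Sigma)$ and $\Sigma$ nonsingular. Suppose $A(0)$ and $A(1)$ are invertible and $A(0)^{-1}A(1)$ has spectral radius below one. Then exact 2-period finite dependence holds.
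\end{theorem}

Together with Theorem \ref{th:main}, this shows that the 2-period property found by \citet{hk} has a counterpart without discretization. It holds for a scalar binary model whenever the action changes the absolute value of a nonzero slope to another nonzero value, and for almost every slope when it changes only the intercept.

\subsection{Computational details}

We now give the solution of \eqref{eq:transport}. Fix $b=b_0(d)\in\overline\Gamma_\rho$. Work on the span of the $c_i$ in the coordinates $[y]$, and identify a function on $\R^r$ with the measure that has it as density. Let $e_k(y)=e^{2\pi ik\cdot y}$, and choose a real $\chi\in C_c^\infty(\R^r)$ with $\sum_{m\in\Z^r}\tau_m\chi=1$.

Walking from $-m$ to $0$ one coordinate at a time gives $I-\tau_{-m}=\sum_{i\le r}(\tau_{c_i}-I)P_{m,i}$, where $P_{m,i}$ is a signed sum of $|m_i|$ lattice translations. For a compactly supported measure $G$, define the finite sum $\mathcal L_iG=\sum_mP_{m,i}((\tau_m\chi)G)$. For a truncation level $M$, compute in turn
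\begin{equation}\label{eq:H}
\begin{aligned}
H_i&=-\chi\sum_{|k|\le M,\ \Delta(k)>0}\frac{z_b(k)\overline{z_{c_i}(k)}}{\Delta(k)^2}\,e_k &&(i>r),\\
G&=\delta_b-\delta_0+\sum_{i>r}(\tau_{c_i}-I)H_i,\\
H_i&=-\mathcal L_iG&&(i\le r).
\end{aligned}
\end{equation}
Regard the $H_i$ as measures on $\R^n$ and set $\omega_i^M=(H_i*\phi)/\phi$. Let $\vartheta$ collect the transition parameters.

\begin{lemma}\label{lem:series}
(a) Each $\omega_i^M$ is real and $\omega_i^M\phi\in L^1$. At $\omega^M$, the left side of \eqref{eq:transport} has $L^1$ norm $O(M^{-l})$ for every $l$.

(b) With Diophantine shifts, $|\omega_i^M(\eta)|\le Ce^{C|\eta|}$ uniformly in $M$, and $\omega^M$ converges pointwise to a solution $\omega$ of \eqref{eq:transport}.

(c) Under \eqref{eq:dio}, both statements remain true, with the same limit $\omega$, if $\omega^M$ and the error in (a) are computed at parameters $\vartheta_M$ with $M^{n+2}|\vartheta_M-\vartheta|\to0$.
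\end{lemma}

\section{Estimation}\label{sec:est}

Consider the logit case under Assumption \ref{as:var}, with $u_t(x,d)=\mathbf h_t(x,d)^\top\theta$ and $\mathbf h_t$ bounded. Choose bounded instruments $Z_d(x_0)$, $d\ge1$, with bounded support and the dimension of $\theta$. Define
\[
\Omega_{\ba^{0,d}}=Z_d(x_0),\qquad
\Omega_{\ba^{s,j}}=\sum_dZ_d(x_0)\,\omega^d_{s,j}(x_1-A_0x_0)\quad(s\ge1),
\]
and let $\Omega_{\mathbf 0}$ be minus the sum of all of these. Sums over $\ba$ run over these $1+(\rho+1)D$ sequences. Put $I_t^\ba=\prod_{s\le t}1\{d_s=a_s\}/p_s(a_s|x_s)$ and $I_{-1}^\ba=1$. The moment for one observed path is
\begin{equation}\label{eq:moment}
\mathbf m(\theta;p,\vartheta)=\sum_\ba\sum_{t=0}^\rho\beta^t\Big\{\E^\ba_\vartheta\big[\Omega_\ba\big(\mathbf h_t(x_t,a_t)^\top\theta-\log p_t(a_t|x_t)\big)\,\big|\,x_0\big]-\Omega_\ba(I_t^\ba-I_{t-1}^\ba)\Big\}.
\end{equation}
The first term is \eqref{eq:euler} multiplied by the instruments, and it requires only Gaussian integrals over $\rho$ periods. The second is evaluated at the observed path and removes the first-order effect of estimating the CCPs.

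We use cross-fitting as in \citet{dml}. Split the sample into equal halves. On each half, evaluate \eqref{eq:moment} at estimates $(\hat p,\hat\vartheta)$ from the other half, with weights $\omega^M$ computed at $\hat\vartheta$ and $M=N^{1/(4n+8)}$. The estimator $\hat\theta$ sets the overall average to zero, which is a linear equation.

\begin{assumption}[First stage]\label{as:first}
The estimator $\hat\vartheta$ is asymptotically linear with a mean-zero, square-integrable influence function $\iota$. The $\hat p_t$ take values in $[\underline p,1]$ for a fixed $\underline p>0$, and $\|\hat p_t-p_t\|_{L^4(\pi_t)}=o_P(N^{-1/4})$.
\end{assumption}

Define, with $V_{t+1}$ held fixed in the derivative,
\[
\mathbf J=\sum_{\ba,t}\beta^t\,\E^\ba[\Omega_\ba\mathbf h_t(x_t,a_t)^\top],\qquad
\mathbf G=\sum_{\ba,t}\beta^{t+1}\,\E^\ba[\Omega_\ba\,\partial_{\vartheta^\top}(\F_{a_t,t}V_{t+1})(x_t)].
\]

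\begin{theorem}[Root-$N$ estimation]\label{th:est}
Under \eqref{eq:dio} and Assumption \ref{as:first}, if $\mathbf J$ is nonsingular, then for any bounded continuation value
\[
\sqrt N(\hat\theta-\theta)\Rightarrow\mathrm N\big(0,\ \mathbf J^{-1}\operatorname{Var}(\mathbf m+\mathbf G\iota)\,\mathbf J^{-\top}\big).
\]
Finite differences of the sample moment in $\vartheta$, with step $N^{-1/3}$, estimate $\mathbf G$ consistently.
\end{theorem}

The rank condition is mild. For a given law of $x_0$, the matrix $\mathbf J$ is a polynomial in $\beta$ with constant term $\sum_d\E[Z_d(\mathbf h_0(x_0,d)-\mathbf h_0(x_0,0))^\top]$. If this static matrix is nonsingular, so is $\mathbf J$ for all but finitely many $\beta$.

\section{The entry/exit model}\label{sec:entry}

The Monte Carlo design of \citet{hk} discretizes a model whose state consists of autoregressive productivity, exogenous variables, and the lagged action.

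\begin{proposition}\label{pr:lag}
Under Assumption \ref{as:var}, add to the state an independent exogenous Markov process and the lagged action. For $\rho\ge1$, the enlarged model has approximate $\rho$-period finite dependence if and only if the original model has approximate $(\rho-1)$-period finite dependence. Exact $(\rho-1)$-period finite dependence of the original model implies exact $\rho$-period finite dependence of the enlarged one.

If $D=1$ and $x_{t+1}=\gamma x_t+ad_t+\eta_{t+1}$, with $0<\gamma<1$, $a\ne0$ and $\eta_t\sim\mathrm N(0,\sigma^2)$, the 2-period imbalance $\cE_2^+$ of the enlarged model satisfies
\[
2\sin(\pi\gamma)\,e^{-2\pi^2(\gamma^2+1+\gamma^{-2})\sigma^2/a^2}\ \le\ \cE_2^+\ \le\ 4\sum_{k\ge1}e^{-2\pi^2k^2\sigma^2/a^2}.
\]
\end{proposition}

Thus the continuous entry/exit model does not have 2-period finite dependence. It has 3-period finite dependence for almost every $\gamma$, and no finite dependence at all for the value $\gamma=0.9$ used in the design.

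The bounds show when this matters. The design has $\sigma/a=2$, so the imbalance is below $10^{-33}$, which is consistent with the good performance that \citet{hk} report. If instead $\sigma/a=0.1$, as might describe lumpy investment, no 2-period weights can bring the imbalance below $0.33$.

\section{Extension to nonlinear transitions}\label{sec:nl}

Empirical models of productivity often make the conditional mean a polynomial in the lagged state \citep[e.g.,][]{arx}. Let
\[
x_{t+1}=g(x_t)+b(d_t)+\eta_{t+1},\qquad b(0)=0\ne b(1),
\]
with i.i.d.\ innovations $\mathrm N(0,\Sigma)$ and $\Sigma$ nonsingular.

\begin{theorem}\label{th:nl}
(a) Fix any $n\geq1$ and $\ell\ge2$. For almost every polynomial map $g$ of degree at most $\ell$, approximate 2-period finite dependence holds. If $n=1$, it holds for every polynomial of degree at least two.

(b) Let $D>n$, and let $g$ be a diffeomorphism that maps nonsingular Gaussian laws to laws with Schwartz densities. Then exact 1-period finite dependence holds for almost all $b(1),\dots,b(D)$.

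(c) Let $n=D=1$, $a=b(1)$, and $g\in C^1$ with $g'>0$. Suppose that either
\begin{itemize}
\item[(i)] $g$ is a polynomial of degree $\ell\ge3$, and no two of its complex critical values have real parts that differ by a nonzero integer multiple of $a$; or
\item[(ii)] $g$ is onto and not affine, and $g^{-1}$ agrees with one affine function outside a closed interval of length less than $|a|$.
\end{itemize}
Then, for every $\rho$, exact finite dependence fails and the only balanced weighting is zero. In the logit case, $\mathcal I^*=0$ for every payoff parameter.
\end{theorem}

Every cubic with $g'>0$ satisfies (i), because its two critical values are complex conjugates. With two actions, three dates then identify time-invariant payoffs nonparametrically, yet no fixed number of dates allows even one payoff coefficient to be estimated at the root-$N$ rate. By (b), a third action typically restores exact finite dependence. Case (ii) shows that, for scalar binary choice, an arbitrarily small and local departure from linearity has the same effect as the cubic. In these models, root-$N$ precision obtained after discretization comes from the restriction that the grid places on the continuation value.

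\appendix
\section{Proofs}

Throughout, $K$ denotes convolution with a nonsingular Gaussian density, that of $\mathrm N(0,\Sigma)$ in the time-invariant models. It maps bounded functions and finite signed measures to entire functions. It is injective on both classes, because the Gaussian has a nowhere vanishing Fourier transform. Constants $C$ may change from line to line.

\begin{proof}[Proof of Lemma \ref{lem:basic}]
(a) We have $\mu_{\rho+1}=\mu_1\F_0^\rho+\sum_{s,j}q_{s,j}\tF_j\F_0^{\rho-s}$. The sum ranges over a subspace of $L^1$ whose annihilator is $\cN_\rho$. The Hahn--Banach formula for the distance to a subspace gives the expression for $\cE_\rho$. Hence approximate finite dependence implies $\cN_\rho=\cN_{\rho+1}$.

Conversely, suppose these spaces are equal. Since $L^1$ is separable, the unit ball of $\cN_\rho$ has a countable weak$^*$ dense subset. Outside one null set of $x_0$, the weak$^*$ continuous functional $U\mapsto\tF_d\F_0^\rho U(x_0)$ vanishes on this subset, and therefore on the ball.

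(b) After the initial action $0$, put weight one on action $0$. Given $q$, define $\mu_s$ by \eqref{eq:rec} and set $\kappa_s^d=\kappa_s^0+\mu_s$. This is the Gaussian convolution of a signed measure of total mass one. It is therefore analytic and nonzero almost everywhere. Take $w_s^d(\cdot,j)=q_{s,j}/\kappa_s^d$ for $j\ge1$, with value zero where $\kappa_s^d=0$, and give the remaining weight to action $0$. By induction these weights generate $\kappa_s^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:id}]
Change $u(\cdot,d)$ by $\delta_d$, with $\delta_0=0$, and change $V_{\rho+1}$ by $W$. If the CCPs at date $t$ are unchanged, \eqref{eq:hm} shows that the change in $V_t$ is $\beta\F_0$ applied to the change in $V_{t+1}$. By backward induction, all CCPs are unchanged if and only if
\begin{equation}\label{eq:equiv}
\delta_d+\beta\tF_d(\beta\F_0)^kW=0\qquad(d\ge1,\ 0\le k\le\rho).
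\end{equation}
Let $R=(I-\beta\F_0)^{-1}$. Differencing in $k$ shows that \eqref{eq:equiv} holds exactly when $W=RU$ for some $U\in\cN_\rho$ and $\delta_d=-\beta\tF_dRU$.

If $\cN_\rho=\cN_{\rho+1}$, this space is invariant under $\F_0$, hence under $R$, and it is contained in $\cN_1$. Thus $\delta=0$.

Conversely, suppose every solution has $\delta=0$. Then \eqref{eq:equiv} gives $R\cN_\rho\subset\cN_{\rho+1}\subset\cN_\rho$. Put $B=I-(1-\beta^2)R$. Its spectrum consists of points $\beta(\beta-z)/(1-\beta z)$ with $|z|\le1$, so its spectral radius is at most $\beta$. Therefore $R^{-1}=(1-\beta^2)\sum_kB^k$ also preserves $\cN_\rho$. It follows that $\cN_\rho\subset R\cN_\rho\subset\cN_{\rho+1}$. Apply Lemma \ref{lem:basic}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:info}]
The derivatives at $\theta=0$ satisfy
\[
\dot V_{\rho+1}=W,\qquad\dot v_t(\cdot,j)=h_t(\cdot,j)+\beta\F_{j,t}\dot V_{t+1},\qquad\dot V_t=\sum_jp_t(j|\cdot)\dot v_t(\cdot,j).
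\]
The score is the sum of the martingale differences $\mathsf s_t^W(x_t,d_t)$, where $\mathsf s_t^W=\dot v_t-\dot V_t$. Let $\mathcal H$ be the Hilbert space of arrays $\alpha=(\alpha_t)$ with $\sum_jp_t(j|x)\alpha_t(x,j)=0$ and $\|\alpha\|^2=\sum_t\E\alpha_t^2<\infty$. Then $\mathcal I(W)=\|\mathsf s^W\|^2$, and $\mathsf s^W$ is affine in $W$.

For any solution of \eqref{eq:rec} with $\mu_0=0$ and $\alpha^q\in\mathcal H$, telescoping gives
\begin{equation}\label{eq:tele}
\langle\alpha^q,\mathsf s^W\rangle=\sum_{t,j}\beta^t\int\mathsf s_t^W(\cdot,j)\,q_{t,j}
=\sum_{t,j}\beta^t\int h_t(\cdot,j)\,q_{t,j}+\beta^{\rho+1}\int W\mu_{\rho+1}.
\end{equation}
For balanced $q$ the last term is zero. By Cauchy--Schwarz, the supremum is at most $\mathcal I^*$.

Now let $\alpha$ be the element of least norm in the closure of $\{\mathsf s^W\}$. Then $\langle\alpha,\mathsf s^W\rangle=\|\alpha\|^2=\mathcal I^*$ for every $W$. Starting from $\mu_0=0$, define recursively
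\[
q_{t,j}=p_t(j|\cdot)\big(\beta^{-t}\pi_t\,\alpha_t(\cdot,j)+\mu_t\big).
\]
These functions are integrable, they sum over $j\in\mathcal D$ to $\mu_t$, and $\alpha^q=\alpha$. The left side of \eqref{eq:tele} does not depend on $W$, so $\mu_{\rho+1}=0$. If $\mathcal I^*>0$, this balanced weighting attains the value $\mathcal I^*$.

The last claim is the usual two-point argument for zero information \citep[cf.][]{chamberlain}. By backward induction, the first three $\theta$-derivatives of the log likelihood are uniformly bounded for $|\theta|\le1$. The Kullback--Leibler divergence between the two laws of the sample therefore tends to $9C^2\mathcal I(W)/2$. Choose $W$ to make this less than $2/9$. By Pinsker's inequality, the total variation distance is eventually below $1/3$. No estimate is within $C/\sqrt N$ of both parameter values, so the two error probabilities sum to at least $2/3$.
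\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:series}]
Let $\Pi G=\sum_{m\in\Z^r}\tau_mG$. Since $G=\sum_m(\tau_m\chi)G$ and $\tau_{-m}((\tau_m\chi)G)=\chi\,\tau_{-m}G$,
\begin{equation}\label{eq:L}
\sum_{i\le r}(\tau_{c_i}-I)\mathcal L_iG=G-\chi\,\Pi G.
\end{equation}
We have $\Pi(\chi e_k)=e_k$ and $(\tau_c-I)e_k=z_c(k)e_k$. Poisson summation gives $\Pi(\delta_b-\delta_0)=\sum_kz_b(k)e_k$ as distributions. If $\Delta(k)=0$, the character $e_k$ equals one on $\overline\Gamma_\rho$, so $z_b(k)=0$. Thus \eqref{eq:H} and \eqref{eq:L} imply
\begin{equation}\label{eq:resid}
\delta_b-\delta_0+\sum_i(\tau_{c_i}-I)H_i=\chi\,\Pi G=\sum_{|k|>M}z_b(k)\,\chi e_k.
\end{equation}
The terms $k$ and $-k$ in \eqref{eq:H} are conjugate, so the $H_i$ are real.

For $\varphi\in C_c^\infty(\R^r)$ and every $l$,
\begin{equation}\label{eq:ibp}
\frac{|((\varphi e_k)*\phi)(\eta)|}{\phi(\eta)}
=\bigg|\int e_k(y)\,\varphi(y)\,\frac{\phi(\eta-\sum_{i\le r}y_ic_i)}{\phi(\eta)}\,dy\bigg|
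\le\frac{C_l\,e^{C|\eta|}}{(1+|k|)^l}.
\end{equation}
Indeed, the logarithm of the ratio inside the integral is quadratic in $y$ and affine in $\eta$, so we may integrate by parts $l$ times. Convolving \eqref{eq:resid} with $\phi$ and using \eqref{eq:ibp} proves (a).

The support of $G$ lies in a compact set independent of $M$. Hence each $H_i$ consists of finitely many fixed point masses and, for each $|k|\le M$ with $\Delta(k)>0$, a bounded number of terms $\varphi e_k$ with coefficients of modulus at most $2/\Delta(k)$. Here $\varphi$ ranges over a fixed finite list of products of translates of $\chi$. With Diophantine shifts, $1/\Delta(k)$ grows polynomially. By \eqref{eq:ibp}, the series for $\omega_i^M$ is then dominated by a summable sequence times $e^{C|\eta|}$. Dominated convergence proves (b).

For (c), the coordinates of $c_{n+1}$ are smooth in $\vartheta$, so $z_{c_{n+1}}(k)$ changes by at most $C|k||\vartheta_M-\vartheta|$. For large $M$, the bound in \eqref{eq:dio} therefore holds at $\vartheta_M$, with half the constant, for all $0<|k|\le M$. This is all that \eqref{eq:resid} and the domination require. The constants in \eqref{eq:ibp} are locally uniform in $\vartheta$, and each term of the series is continuous at $\vartheta$. Dominated convergence applies again.
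\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
\emph{Sufficiency.} Given functions $\omega_{s,j}$ with $\omega_{s,j}\phi\in L^1$, set
\[
\bar q_{s,j}=\tau_{A_0x_0}(\omega_{s,j}\phi),\qquad q_{s,j}=\bar q_{s,j}\F_{0,1}\cdots\F_{0,s-1}.
\]
By the definition of $c_{s,j}$, we have $q_{s,j}\tF_{j,s}=[(\tau_{c_{s,j}}-I)\bar q_{s,j}]\F_{0,1}\cdots\F_{0,s}$. If $\Xi$ is the left side of \eqref{eq:transport}, it follows that
\[
\mu_{\rho+1}=(\tau_{A_0x_0}\Xi)\F_{0,1}\cdots\F_{0,\rho},\qquad\|\mu_{\rho+1}\|_1\le\|\Xi\|_1.
\]
Lemma \ref{lem:series}(a) gives approximate finite dependence. With Diophantine shifts, Lemmas \ref{lem:series}(b) and \ref{lem:basic}(b) give exact finite dependence.

\emph{Euler equation.} Let $U(y)=\E^{\mathbf 0}[V_{\rho+1}(x_{\rho+1})\,|\,x_0,\eta_1=y]$. Under $\ba^{s,j}$, the same conditional expectation is $U(y+c_{s,j})$, where we put $c_{0,d}=b_0(d)$. Substitute \eqref{eq:hm} into $Y$ and telescope. For $s\ge1$ we do this from date $1$, conditionally on $\eta_1$; the date-$0$ term and $\beta V_1(x_1)$ are common to $\ba^{s,j}$ and $\mathbf 0$ and cancel. The left side of \eqref{eq:euler} becomes
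\begin{equation}\label{eq:err}
-\beta^{\rho+1}\int U\,\Xi,
\end{equation}
which is zero when \eqref{eq:transport} holds.

\emph{Necessity.} Suppose $b_0(d)\notin\overline\Gamma_\rho$. A closed subgroup of $\R^n$ is separated from any outside point by a character \citep[Section 2.1]{rudin}. So there is $\xi$ with $\xi\cdot c_{s,j}\in\Z$ for all $s,j$ and $\xi\cdot b_0(d)\notin\Z$. Put $\xi_1=\xi$, $\xi_{s+1}=A_s^{-\top}\xi_s$ and $U_s(x)=e^{2\pi i\xi_s\cdot x}$. Since $\xi_{s+1}\cdot b_s(j)=\xi\cdot c_{s,j}$ is an integer,
\[
\F_{j,s}U_{s+1}=\E[U_{s+1}(\eta_{s+1})]\,U_s\qquad\text{for all }j\in\mathcal D,\ 1\le s\le\rho.
\]
Thus $\int U_{\rho+1}\mu_{\rho+1}$ does not depend on $q$. Its modulus gives, for every $x_0$,
\begin{equation}\label{eq:lower}
\cE_\rho(x_0,d)\ge|e^{2\pi i\xi\cdot b_0(d)}-1|\exp\Big(-2\pi^2\sum_{s=1}^{\rho+1}\xi_s^\top\Sigma_s\xi_s\Big)>0.
\end{equation}
Hence approximate finite dependence fails.
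\end{proof}

\begin{proof}[Proof of Theorem \ref{th:generic}]
By the Borel--Cantelli lemma, almost every $y\in\R^n$ satisfies $\operatorname{dist}(k\cdot y,\Z)\ge C_y|k|^{-n-1}$ for all $k\ne0$, with $C_y>0$. So \eqref{eq:dio} holds for almost every tuple $(c_1,\dots,c_{n+1})$. Under \eqref{eq:dio} the shifts are Diophantine, and no nontrivial character equals one on $\Gamma_\rho$. Hence $\overline\Gamma_\rho=\R^n$ and Theorem \ref{th:main}(b) applies.

With unrestricted coefficients, fix the $A_t$. The vectors $c_{s,j}$ and $b_0(1)$ are then invertible linear images of separate free vectors. If $\rho D>n$, \eqref{eq:dio} holds almost everywhere. If $\rho D\le n$, the $c_{s,j}$ are almost always linearly independent, so $\Gamma_\rho$ is closed and countable and almost never contains $b_0(1)$.

With constant coefficients, $c_{i+D}=A^{-1}c_i$. The rational map from $(A,b(1),\dots,b(D))$ to $(c_1,\dots,c_{n+D})$ has the rational inverse
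\[
A=[c_1\cdots c_n][c_{D+1}\cdots c_{D+n}]^{-1},\qquad b(j)=Ac_j.
\]
It is a diffeomorphism between open sets of full measure, so we may treat $c_1,\dots,c_{n+D}$ as free. This settles the case $\rho D>n$. If $\rho D\le n$, then $\overline\Gamma_\rho$ lies in the lattice generated by $c_1,\dots,c_n$. The vector $b(1)=Ac_1$ belongs to it only if $c_1$ is an integer combination of $c_{D+1},\dots,c_{D+n}$, which happens on a null set. The last claim follows from Theorem \ref{th:id}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:binary}]
Here $\Gamma_\rho$ is generated by $A^{-1}b,\dots,A^{-\rho}b$. If $b\in\overline\Gamma_\rho$, then $A\overline\Gamma_\rho\subset\overline\Gamma_\rho$. This group then contains the bases $A^kb,\dots,A^{k+n-1}b$, which tend to zero, so it is all of $\R^n$. Thus approximate finite dependence is equivalent to density of $\Gamma_\rho$, that is, to $Q_\rho=\{0\}$, where
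\[
Q_\rho=\{\xi\in\R^n:\ \xi\cdot A^{-s}b\in\Q\text{ for }1\le s\le\rho\}.
\]
These rational vector spaces decrease in $\rho$, and a real linear isomorphism maps $Q_n$ onto $\Q^n$. So the horizon exceeds $n$.

Suppose $Q_{2n}\ne\{0\}$. Counting dimensions, $Q_\rho=Q_{\rho+1}\ne\{0\}$ for some $n\le\rho<2n$. This space is invariant under $A^{-\top}$. A basis of it over $\Q$ is independent over $\R$, because it lies in $Q_n$. So $A^\top$ has a rational matrix on a nonzero invariant subspace, which gives a rational factor of the characteristic polynomial.

Conversely, given a rational factor, take a nonzero two-sided rational sequence that obeys its linear recurrence. This sequence also obeys the recurrence of the characteristic polynomial. By a dimension count, all solutions of the latter have the form $(\xi\cdot A^kb)_{k\in\Z}$. The resulting $\xi\ne0$ lies in every $Q_\rho$.
\end{proof}

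\begin{proof}[Proof of Theorem \ref{th:renew}]
Let $g_j(x)=A(j)x+b(j)$, and let maps act on measures by taking images, so that $\mu\F_j=Kg_j\mu$. Put $T=g_1g_0^{-1}$, $S=g_1^{-1}g_0$ and $\nu=g_0\mu_1$. Take $q_{1,1}=g_0^{-1}\nu_1$ and $q_{2,1}=-S\nu_2$, and set $q_{s,j}=0$ for $j\ge2$. Recursion \eqref{eq:rec} gives
\begin{equation}\label{eq:mu3}
\mu_3=Kg_0\big[K\nu+K(T-I)\nu_1+(S-I)\nu_2\big].
\end{equation}

The linear part of $S^l$ is $B=(A(0)^{-1}A(1))^{-l}$. Fix $l$ so large that $B\Sigma B^\top-\Sigma$ is positive definite, and let $K'$ be convolution with the centered Gaussian that has this covariance. Then $S^lK=KK'S^l$. The linear part of $T$ is similar to $A(0)^{-1}A(1)$, so we can fix $k$ such that $T^kS^l$ is a contraction. The operator $L=T^kK'S^l$ satisfies
\begin{equation}\label{eq:loop}
K(L-I)=K(T^k-I)K'S^l+(S^l-I)K.
\end{equation}

Now $L$ is the transition operator of a stable Gaussian autoregression with nonsingular innovations, and $\nu$ is a difference of two Gaussian laws with equal covariance. Hence $L^i\nu$ is a difference of two Gaussian laws whose common covariance is bounded below and whose means approach each other geometrically. The series $\bar\nu=\sum_{i\ge0}L^i\nu$ therefore converges in $L^1$, and $(L-I)\bar\nu=-\nu$. Choose
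\[
\nu_1=\sum_{i=0}^{k-1}T^iK'S^l\bar\nu,\qquad\nu_2=\sum_{i=0}^{l-1}S^iK\bar\nu.
\]
Applying \eqref{eq:loop} to $\bar\nu$ shows that the bracket in \eqref{eq:mu3} is zero. Lemma \ref{lem:basic}(b) supplies the weights.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:est}]
Condition on the half used for the first stage. We use only $|\hat\vartheta-\vartheta|=O_P(N^{-1/3})$ until the last paragraph. Then $M^{n+2}|\hat\vartheta-\vartheta|=o_P(1)$, so Lemma \ref{lem:series}(c) applies in probability. The instruments confine $x_0$ to a bounded set. Hence the estimated $\hat\Omega_\ba$ converge to $\Omega_\ba$ under an envelope with all moments.

Values are bounded, so the true CCPs are bounded away from zero. The law of the states under any $\ba$ thus has a bounded density with respect to their law in the data. For $x_0$ in the bounded set, the Gaussian likelihood ratio between $\hat\vartheta$ and $\vartheta$ differs from one by $O(|\hat\vartheta-\vartheta|)$ in $L^2$. It follows that $\mathbf m(\theta;\hat p,\hat\vartheta)-\mathbf m(\theta;p,\vartheta)$ has $L^2$ norm $o_P(1)$. By Chebyshev's inequality, its centered sample average is $o_P(N^{-1/2})$. Likewise, the sample coefficient on $\theta$ converges to $\mathbf J$. It remains to find the mean of the moment.

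Put $R_t=p_t(a_t|x_t)/\hat p_t(a_t|x_t)$. The difference $\E\mathbf m(\theta;\hat p,\hat\vartheta)-\E\mathbf m(\theta;p,\hat\vartheta)$ equals
\[
\sum_{\ba,t}\beta^t\Big\{(\E^\ba_{\hat\vartheta}-\E^\ba_\vartheta)[\hat\Omega_\ba\log R_t]
+\E^\ba_\vartheta\big[\hat\Omega_\ba\big(\log R_t-R_0\cdots R_{t-1}(R_t-1)\big)\big]\Big\}.
\]
For $t\ge1$ this is inverse probability weighting, since $\hat\Omega_\ba$ depends only on $(x_0,x_1)$. For $t=0$ it holds after summing over $\ba$, because the terms involving $x_1$ cancel. By Cauchy--Schwarz, the first term is $o_P(1)|\hat\vartheta-\vartheta|$. The second is $O_P(\max_t\|\hat p_t-p_t\|_{L^4}^2)=o_P(N^{-1/2})$.

At the true CCPs, the correction in \eqref{eq:moment} has mean zero. In the other term, use \eqref{eq:hm} to write
\[
u_t(\cdot,j)-\log p_t(j|\cdot)=(V_t-\beta\hat\F_{j,t}V_{t+1})+\beta(\hat\F_{j,t}-\F_{j,t})V_{t+1}.
\]
The first part telescopes under $\hat\vartheta$ as in \eqref{eq:err}. By Lemma \ref{lem:series}(c), it contributes $O_P(M^{-l})$ for every $l$, which is $o_P(N^{-1/2})$. Since $V_{t+1}$ is bounded, the first two $\vartheta$-derivatives of $\F_{j,t}V_{t+1}(x)$ are locally bounded by $C(1+|x|^2)$. So the second part contributes $(\mathbf G+o_P(1))(\hat\vartheta-\vartheta)$. This step needs the weights to converge, but not to be differentiable in $\vartheta$.

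On each half, the sample moment at $\theta$ therefore equals the average of $\mathbf m(\theta;p,\vartheta)$ plus $(\mathbf G+o_P(1))(\hat\vartheta-\vartheta)+o_P(N^{-1/2})$. Also $\E\mathbf m(\theta;p,\vartheta)=0$ by \eqref{eq:euler}. Averaging the halves and using Assumption \ref{as:first},
\[
\sqrt N(\hat\theta-\theta)=-\mathbf J^{-1}N^{-1/2}\sum_{i=1}^N(\mathbf m_i+\mathbf G\iota_i)+o_P(1).
\]
The central limit theorem gives the first claim. For a coordinate vector $e$, the same expansion shows that the sample moment at $(\hat\theta,\hat\vartheta+N^{-1/3}e)$ is $N^{-1/3}(\mathbf Ge+o_P(1))$, which gives the second.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:lag}]
At dates $1,\dots,\rho-1$, use weights from the original model. The joint signed law of $x_\rho$ and the exogenous state is then the product of $\kappa_\rho^d$ and a probability law that does not depend on $d$. Taking action $0$ at date $\rho$ equalizes the lagged action. With Lemma \ref{lem:basic}(b), this gives $\cE_\rho^+\le\cE_{\rho-1}$ and the claim about exact finite dependence.

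If $b_0(d)\notin\overline\Gamma_{\rho-1}$, choose $\xi$ that separates $b_0(d)$ from this group. With $y$ the lagged action, use the test function $U_{\rho+1}(x-b_\rho(y))$. Its conditional expectation at date $\rho$ is $\E[U_{\rho+1}(\eta_{\rho+1})]U_\rho$ under every action. Hence \eqref{eq:lower} holds for $\cE_\rho^+$.

In the scalar model, $\xi=\gamma/a$ gives the stated lower bound. For the upper bound, any $U\in\cN_1$ has period $a$, by injectivity of $K$. If $\|U\|_\infty\le1$, its Fourier series shows that $\F_0U$ is within $2\sum_{k\ge1}e^{-2\pi^2k^2\sigma^2/a^2}$ of a constant. Apply Lemma \ref{lem:basic}(a) and $\cE_2^+\le\cE_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nl}]
(a) It suffices to show that $\cN_2$ contains only constants. Write $b=b(1)$. We may assume $\det\nabla g\not\equiv0$, so that the image of $g$ has an interior point. Take $U\in\cN_2$ and let $W=KU$. The condition $\tF_1U=0$ says that $W(y+b)=W(y)$ on this image, and hence on $\CC^n$. In the same way, $\tF_1\F_0U=0$ says that $K(W\circ g)$ has period $b$. So $W\circ g$ has period $b$ on $\R^n$, and hence on $\CC^n$.

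If $n=1$, then $W'(g(x))g'(x)$ is periodic and thus bounded on $\R$. As $x\to\infty$, both $|g(x)|$ and $|g'(x)|$ diverge. So the periodic function $W'$ tends to zero at one end of the line, and $W$ is constant.

For general $n$ we use Poincar\'e's nonresonance argument. Suppose $x\in\CC^n$ satisfies $g(x+b)=g(x)+b$. The two periodicities give $W(g(x+b+v)-b)=W(g(x+v))$ for all $v$. If $W$ is not constant, the lowest nonconstant homogeneous term $P$ of its Taylor series at $g(x)$ satisfies
\[
P\circ\nabla g(x+b)-P\circ\nabla g(x)=0.
\]
Let $\Theta_k(g,x)$ be the determinant of the linear map on the left, acting on homogeneous polynomials of degree $k$. We need to show that almost every $g$ has such an $x$ with $\Theta_k(g,x)\ne0$ for all $k\ge1$.

Let $\mathcal P$ be the space of complex polynomial maps of degree at most $\ell$, and let $\mathcal Z=\{(g,x):g(x+b)=g(x)+b\}$. In the variables $(g(x+\cdot),x)$, the set $\mathcal Z$ is an affine space with the same dimension as $\mathcal P$. Choose a linear form $\lambda$ with $\lambda(b)=1$, and let
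\[
g^\circ(x)=\tfrac43x-\tfrac23\lambda(x)x+\tfrac13\lambda(x)^2b.
\]
Then $(g^\circ,0)\in\mathcal Z$, $\nabla g^\circ(0)=\frac43I$ and $\nabla g^\circ(b)=\frac23I$. Thus no $\Theta_k$ vanishes identically on $\mathcal Z$, and the zero set of each projects into a proper algebraic subset of $\mathcal P$. By the implicit function theorem, the projection of $\mathcal Z$ contains a neighborhood of $g^\circ$. By Chevalley's theorem it is constructible, so it contains the complement of a proper algebraic subset. Countably many proper algebraic subsets meet the real polynomials in a null set, which proves (a).

(b) Here $\mu_2=K[\nu+\sum_j(\tau_{b(j)}-I)gq_{1,j}]$, where $\nu=g\mu_1$ is a Schwartz function with integral zero. For almost all shifts, $c_j=b(j)$ satisfies \eqref{eq:dio}. The Fourier coefficients $\nu_k$ of $\Pi\nu$ decay faster than any power, and $\nu_0=0$. Apply \eqref{eq:H} with $M=\infty$, with $\nu$ in place of $\delta_b-\delta_0$ and $\nu_k$ in place of $z_b(k)$. Then $G$ is a Schwartz function with $\Pi G=0$. Since $\sum_m|m|\,\|(\tau_m\chi)G\|_1<\infty$, the series $\mathcal L_iG$ converge in $L^1$ and \eqref{eq:L} remains valid. So $q_{1,j}=g^{-1}H_j$ gives $\mu_2=0$. Apply Lemma \ref{lem:basic}(b).

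(c) The recursion is $\mu_{s+1}=K[g\mu_s+(\tau_a-I)gq_{s,1}]$. We claim that if $f=K\nu$ for a finite signed measure $\nu$, and $gf\in(\tau_a-I)L^1$, then $f=0$. Every $\mu_s$ has the form $K\nu$. So the claim and injectivity of $K$ show that $\mu_{s+1}=0$ implies $\mu_s=0$. Then $gq_{s,1}$ is periodic and integrable, hence zero. By backward induction, every balanced weighting is zero. Finite dependence would imply $\mu_1=0$, which is false. Theorem \ref{th:info} gives $\mathcal I^*=0$.

To prove the claim, let $\zeta=g^{-1}$. The density of $gf$ is $H=(f\circ\zeta)\zeta'$, and the hypothesis implies
\begin{equation}\label{eq:per}
\sum_{m\in\Z}H(y+ma)=0\qquad\text{for almost all }y\in\R.
\end{equation}
The Gaussian kernel gives $|f(x)|\le Ce^{C|x|^2}$ on $\CC$. It also shows that $f_R(x)=\sup_{w\in\CC,|w|\le R}|f(x+w)|$ is integrable over $\R$ for every $R$.

\emph{Case (i).} Let $\mathcal R$ be the finite set of real parts of the critical values. The real inverse $\zeta$, and with it $H$, extends holomorphically to a neighborhood of $\R$ and to every vertical strip or half-plane that makes up $\{\operatorname{Re}y\notin\mathcal R\}$. In the two half-planes, $\zeta'$ is asymptotic to a constant times a branch of $y^{1/\ell-1}$. So for $y$ in a compact subset of $\CC$, $y'\in[0,|a|]$ and large $|m|$,
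\begin{equation}\label{eq:tail}
|H(y+ma)|\le2f_R(\zeta(y'+ma))\,\zeta'(y'+ma)
\end{equation}
for some $R$. Integrating over $y'$ and summing over $m$ shows that the tails of \eqref{eq:per} converge locally uniformly on $\CC$.

Take a thin vertical strip around any line $\operatorname{Re}y=y_0$ with $y_0\in\mathcal R$. By hypothesis, $y_0+ma\notin\mathcal R$ for $m\ne0$. Hence $-\sum_{m\ne0}H(y+ma)$ is holomorphic on the strip, and by \eqref{eq:per} it continues $H$ across the line. Thus $H$ is entire, and $f=(H\circ g)g'$ on $\CC$. It follows that $|H(y)|\le C\exp(C|y|^{2/\ell})$, so $H$ has order below one. It is also bounded on $\R$, because $f$ is bounded there and $\inf g'>0$. The Phragm\'en--Lindel\"of theorem makes it bounded on the upper and lower half-planes. So $H$ is constant, and being integrable, it is zero.

\emph{Case (ii).} Let $\zeta_0$ be the affine function, $J$ the interval, and $H_0=(f\circ\zeta_0)\zeta_0'$. The bound \eqref{eq:tail} holds for $H_0$ and $\zeta_0$, so $\sum_mH_0(y+ma)$ is entire. By \eqref{eq:per}, it vanishes on the nonempty open set $\R\setminus(J+a\Z)$, and hence everywhere. Subtracting it from \eqref{eq:per} shows that $H=H_0$ on $J$ as well as outside $J$. Integrating absolute values gives $\Phi\circ\zeta=\Phi\circ\zeta_0$, where $\Phi(x)=\int_{-\infty}^x|f|$. If $f\not\equiv0$, then $\Phi$ is strictly increasing and $\zeta=\zeta_0$, a contradiction.
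\end{proof}

\end{document}
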